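\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bR}{\mathbf{r}}
\newcommand{\Mov}{\operatorname{Mov}}

\begin{document}
\title{Sortable elements and pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F55, 05E45}

\begin{abstract}
We prove a conjecture of N.~Williams: the pure braid group of a finite Coxeter group $W$ is presented by the squares of the dual braid generators, with relations equating all reduced words for the full twist. One explicit relation for each element of $W$ suffices. Each reduced word for the full twist determines an EL-shelling order of the noncrossing partition lattice. We show that the conjectured converse fails in every irreducible type, except for the dihedral types and possibly type $A$.
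\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

The braid group $B$ of a finite Coxeter group $W$ has two well-known presentations that do not refer to the type of $W$: the Artin presentation and the dual presentation of Bessis~\cite{Bessis}. The pure braid group $P=\ker(B\to W)$ has been harder to describe. There are explicit presentations in types $A$ and $B$ (see~\cite{Artin,Cohen,DigneGomi,MM}). Salvetti's complex~\cite{Salvetti} yields a presentation in every type, but writing it out requires detailed control of the reflection arrangement. For the history of the problem, see~\cite[Section~1.1]{DSW}.

This paper concerns a uniform presentation conjectured by N.~Williams and recorded in~\cite[Section~1.1]{DSW}. Fix a Coxeter element $c$. The dual presentation of $B$ has a generator $\bt_c$ for each $t$ in the set $T$ of reflections, and the squares $\bt_c^2$ lie in $P$. The \emph{full twist} is the element $\Delta^2$ of $P$, where $\Delta$ is the positive lift of the longest element $w_0$. A \emph{reduced word for the full twist} is a shortest word in the elements $\bt_c^2$ whose product is $\Delta^2$. Our first main result is Williams' conjecture.

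\begin{theorem}\label{main}
Let $c$ be a Coxeter element of a finite Coxeter group $W$. The pure braid group of $W$ is presented by the generators $\bt_c^2$, for $t\in T$, and the relations equating all reduced words for the full twist.
\end{theorem}

According to~\cite{DSW}, it was known that these elements generate $P$, and Williams had proved the conjecture in types $A$, $B$, $H_3$ and $I_2(m)$. Our argument treats all types at once and shows which words are needed.

Let $a_1\cdots a_N$ be any reduced word for $w_0$, and let $\ba_i$ be the Artin generator corresponding to $a_i$. The reflections $t_k=a_1\cdots a_{k-1}a_ka_{k-1}\cdots a_1$ list $T$ without repetition. Define
\begin{equation}\label{x def}
x_{t_k}=(\ba_1\cdots\ba_{k-1})\,\ba_k^2\,(\ba_1\cdots\ba_{k-1})^{-1}.
\end{equation}
For $A\subseteq T$, let $x(A)$ be the product of the $x_{t_k}$ with $t_k\in A$, taken in order of \emph{decreasing} $k$. Write $I(w)$ for the inversion set of $w$.

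\begin{theorem}\label{split}
For any reduced word for $w_0$, the group $P$ is presented by the generators $x_t$, for $t\in T$, and the relations
\[
x(I(w))\cdot x(T-I(w))=x(T)\qquad(w\in W).
\]
Both sides of each relation equal $\Delta^2$. If the reduced word is the $c$-sorting word for $w_0$, then $x_t=\bt_c^2$ for every $t\in T$.
\end{theorem}

The link with the dual generators comes from Reading's work on sortable elements and Cambrian lattices~\cite{camb}. His projection $\pidown^c$ is defined by a recursion that replaces $c$ by $scs$ or by $sc$, for an initial letter $s$. The dual generators obey the same recursion, and so every edge of the weak order that survives the projection carries a dual generator. The sortable elements contain a maximal chain of such edges. We show that the generators along this one chain determine the braids on all other edges, and that the relations of Theorem~\ref{split} account for every polygon in the weak order.

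Our second main result concerns the set of all reduced words for the full twist. Such a word uses each generator exactly once. Call a total order $r_1\prec\cdots\prec r_N$ on $T$ a \emph{twist order} if $(\bR_N)_c^2\cdots(\bR_1)_c^2=\Delta^2$. Call it a \emph{shelling order} if it makes the natural labeling of the noncrossing partition lattice by reflections an EL-labeling (see Section~\ref{shell sec}). A second conjecture in~\cite{DSW} identifies the reduced words for the full twist with the shelling orders.

\begin{theorem}\label{shell}
Let $c$ be a Coxeter element of an irreducible finite Coxeter group $W$.
\begin{enumerate}
\item[(i)] Every twist order is a shelling order.
\item[(ii)] If $W$ is neither dihedral nor of type $A$, then some shelling order is not a twist order.
\end{enumerate}
\end{theorem}

The two notions agree for dihedral groups. We do not decide whether they agree in type $A$.

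Several ingredients have close predecessors. Relations of the shape in Theorem~\ref{split}, in which a chamber reorders a product of meridians, appear in Yoshinaga's positive presentations for complements of real line arrangements~\cite{Yoshinaga}. His theorem is the geometric counterpart of the first assertion of Theorem~\ref{split}, with a straight line in place of a reduced word. Our proof is combinatorial and does not use it. Formulas for the dual generators in terms of Artin generators appear in~\cite{Bessis,DigneGobet}. Defant and Williams~\cite{pop,DW} study the braids $p(w)$ of Section~\ref{twist sec}, identify the dual generators with noncrossing shards, and factor pure braids into their squares. The Hecke algebra argument for Theorem~\ref{shell}(i) is also in the spirit of~\cite{DW}. We therefore claim no priority for Proposition~\ref{edges}, Lemma~\ref{telescope} or Theorem~\ref{shell}(i), although we prove all three.

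We end the introduction with two examples.

\begin{example}
Let $W$ be dihedral of order $2m$, and write $x_k$ for $x_{t_k}$. The inversion sets are the initial and final segments of $t_1,\ldots,t_m$. The relations of Theorem~\ref{split} say that the $m$ cyclic rotations of $x_m\cdots x_1$ are equal.
\end{example}

\begin{example}
Let $W=A_3$ and $c=s_1s_2s_3$. The $c$-sorting word for $w_0$ is $s_1s_2s_3|s_1s_2|s_1$, and
\[
\Delta^2=x_{34}\,x_{24}\,x_{23}\,x_{14}\,x_{13}\,x_{12}.
\]
After cancellation, the relation for $w=s_2$ reads $x_{23}x_{34}x_{24}=x_{34}x_{24}x_{23}$. The relations for the four elements $s_2$, $s_2s_1$, $s_2s_3$, $s_2s_1s_3$ together imply that $x_{24}$ commutes with $x_{23}x_{13}x_{23}^{-1}$ (see Lemma~\ref{polygon}). Thus the positive relations also govern the crossing pair $(1\,3)$, $(2\,4)$.
\end{example}

\section{Sortable elements and dual braids}\label{sort sec}

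In this section we fix notation and show that the edges of the weak order not contracted by the Cambrian congruence carry dual generators. Standard facts about Coxeter groups can be found in~\cite{BB,Humphreys}.

Throughout, $(W,S)$ is a finite Coxeter system of rank $n$ with length function $l$. The inversion set of $w$ is $I(w)=\{t\in T:l(tw)<l(w)\}$. The weak order $\le$ is containment of inversion sets, and $\lessdot$ denotes a cover. We have $I(ww_0)=T-I(w)$, and $l(w^{-1}v)$ is the size of the symmetric difference of $I(w)$ and $I(v)$. For $J\subseteq S$, let $w_J$ be the element of the standard parabolic subgroup $W_J$ with $I(w_J)=I(w)\cap W_J$. We abbreviate $S-\{s\}$ to $\br{s}$.

The braid group $B$ has generators $\bs$, for $s\in S$, subject to the braid relations. Let $[w]\in B$ be the lift of any reduced word for $w$. Thus $[vw]=[v][w]$ whenever $l(vw)=l(v)+l(w)$. The element $\Delta=[w_0]$ satisfies $[w]\Delta=\Delta[w_0ww_0]$, so $\Delta^2$ is central.

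A \emph{Coxeter element} is a product $c=s_1\cdots s_n$ of the elements of $S$ in some order. A generator $s$ is \emph{initial} in $c$ if some reduced word for $c$ begins with $s$. In that case $scs$ is a Coxeter element of $W$ and $sc$ is a Coxeter element of $W_{\br{s}}$. The \emph{$c$-sorting word} for $w$ is the leftmost reduced word for $w$ occurring as a subword of $c^\infty=s_1\cdots s_n|s_1\cdots s_n|\cdots$. The element $w$ is \emph{$c$-sortable} if the sets of letters that this subword takes from successive copies of $c$ decrease weakly. The element $w_0$ is $c$-sortable~\cite{sortable}. Every prefix of the $c$-sorting word of a $c$-sortable element is again the $c$-sorting word of a $c$-sortable element.

We use the following result of Reading~\cite[Proposition~3.2]{camb}.

\begin{theorem}\label{projection}
For each $w\in W$ there is a unique maximal $c$-sortable element $\pidown^c(w)$ weakly below $w$. If $s$ is initial in $c$, then
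\[
\pidown^c(w)=
\begin{cases}
s\cdot\pidown^{scs}(sw)&\text{if }s\le w,\\
\pidown^{sc}(w_{\br{s}})&\text{if }s\not\le w.
\end{cases}
\]
\end{theorem}

The fibers of $\pidown^c$ are the classes of the $c$-Cambrian congruence~\cite{camb}.

A \emph{reduced $T$-word} for $w$ is a shortest expression for $w$ as a product of reflections. A \emph{Hurwitz move} on a tuple of group elements replaces adjacent entries $(g,g')$ by $(gg'g^{-1},g)$, or does the reverse. Every reflection occurs in some reduced $T$-word for $c$, and all of these words are Hurwitz equivalent to $(s_1,\ldots,s_n)$. By a theorem of Bessis~\cite{Bessis} (see also~\cite{DigneGobet}), there are lifts $\bt_c\in B$ of the reflections $t$, with $\bs_c=\bs$ for $s\in S$, such that all reduced $T$-words for $c$ lift to the same element of $B$. We call the elements $\bt_c$ the \emph{$c$-dual braids}.

Comparing two reduced $T$-words that differ by a Hurwitz move, we see that their lifts differ by the same move. Hence the $c$-dual braids are exactly the entries of the tuples in $B^n$ that are Hurwitz equivalent to $(\bs_1,\ldots,\bs_n)$.

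\begin{lemma}\label{dual rec}
Let $c=s_1\cdots s_n$.
\begin{enumerate}
\item[(i)] If $s=s_1$, then $g$ is $scs$-dual if and only if $\bs g\bs^{-1}$ is $c$-dual.
\item[(ii)] If $c'=s_i\cdots s_j$ and $J=\{s_i,\ldots,s_j\}$, then the natural map from the braid group of $W_J$ to $B$ takes $c'$-dual braids to $c$-dual braids.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving $\bs_1$ to the right end by Hurwitz moves turns $(\bs_1,\ldots,\bs_n)$ into the conjugate of $(\bs_2,\ldots,\bs_n,\bs_1)$ by $\bs_1$. This proves (i). For (ii), apply Hurwitz moves in positions $i$ through $j$ only.
\end{proof}

\begin{proposition}\label{edges}
If $v\lessdot w$ and $\pidown^c(v)\ne\pidown^c(w)$, then $[w][v]^{-1}$ is $c$-dual.
\end{proposition}

\begin{proof}
We use induction on the rank of $W$ and then on $l(w)$. Let $s$ be initial in $c$.

If $s\le v$, then $sv\lessdot sw$, and Theorem~\ref{projection} gives $\pidown^{scs}(sv)\ne\pidown^{scs}(sw)$. By induction, $[sw][sv]^{-1}$ is $scs$-dual. By Lemma~\ref{dual rec}(i), the braid $[w][v]^{-1}=\bs[sw][sv]^{-1}\bs^{-1}$ is $c$-dual.

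If $s\le w$ but $s\not\le v$, then $w=sv$ and $[w][v]^{-1}=\bs$.

If $s\not\le w$, put $J=\br{s}$. Theorem~\ref{projection} gives $\pidown^{sc}(v_J)\ne\pidown^{sc}(w_J)$, so $v_J\ne w_J$. Therefore the reflection $t=wv^{-1}$, which is the only element of $I(w)-I(v)$, lies in $W_J$, and $v_J\lessdot w_J=tv_J$. It follows that $v=v_Jq$ and $w=w_Jq$ for a single element $q$, and lengths add in both products. Thus $[w][v]^{-1}=[w_J][v_J]^{-1}$. This braid is $sc$-dual by induction, and so it is $c$-dual by Lemma~\ref{dual rec}(ii).
\end{proof}

\begin{corollary}\label{sorting}
If $a_1\cdots a_N$ is the $c$-sorting word for $w_0$, then $x_t=\bt_c^2$ for every $t\in T$.
\end{corollary}

\begin{proof}
The prefixes $v=a_1\cdots a_{k-1}$ and $w=a_1\cdots a_k$ are $c$-sortable, so $\pidown^c$ fixes both. By Proposition~\ref{edges}, $[w][v]^{-1}=[v]\ba_k[v]^{-1}$ is the $c$-dual braid lifting $t_k$. Its square is $x_{t_k}$.
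\end{proof}

\section{Inversion sets and the full twist}\label{twist sec}

In this section we show that the relations of Theorem~\ref{split} hold in $P$. Here and in Section~\ref{pres sec}, $a_1\cdots a_N$ is an arbitrary reduced word for $w_0$, and $T$ is ordered by $t_1<\cdots<t_N$. For $w\in W$, define the pure braid
\[
p(w)=[w][w^{-1}].
\]

\begin{lemma}\label{telescope}
For every $w\in W$, we have $x(I(w))=p(w)$.
\end{lemma}

\begin{proof}
For $0\le k\le N$, let $v_k=a_1\cdots a_k$ and $F_k=[v_k][w^{-1}v_k]^{-1}$. Note that $I(v_k)=I(v_{k-1})\cup\{t_k\}$.

If $t_k\notin I(w)$, then $w^{-1}v_k$ is longer than $w^{-1}v_{k-1}$. Thus $[w^{-1}v_k]=[w^{-1}v_{k-1}]\ba_k$, and $F_k=F_{k-1}$. If $t_k\in I(w)$, then $w^{-1}v_k$ is shorter than $w^{-1}v_{k-1}$. Thus $[w^{-1}v_k]=[w^{-1}v_{k-1}]\ba_k^{-1}$, and
\[
F_k=[v_{k-1}]\,\ba_k^2\,[w^{-1}v_{k-1}]^{-1}=x_{t_k}F_{k-1}.
\]
Therefore $F_N=x(I(w))F_0$. Finally, $F_0=[w^{-1}]^{-1}$ and $F_N=[w_0][w^{-1}w_0]^{-1}=[w]$.
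\end{proof}

\begin{proposition}\label{hold}
For every $w\in W$, we have $x(I(w))\,x(T-I(w))=\Delta^2=x(T)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{telescope}, $x(T)=p(w_0)=\Delta^2$. Since $T-I(w)=I(ww_0)$, the same lemma shows that the left side is
\[
[w]\,[w^{-1}]\,[ww_0]\,[w_0w^{-1}]=[w]\,\Delta\,[w_0w^{-1}]=\Delta\,[w_0ww_0]\,[w_0w^{-1}]=\Delta^2.\qedhere
\]
\end{proof}

\section{Polygons and the presentation}\label{pres sec}

In this section we prove Theorems~\ref{main} and~\ref{split}. Let $G$ be the abstract group with generators $y_t$, for $t\in T$, and relations
\begin{equation}\label{G rel}
y(I(w))\,y(T-I(w))=y(T)\qquad(w\in W),
\end{equation}
where $y(A)$ is formed in the same way as $x(A)$. We abbreviate $y(I(w))$ to $y(w)$. By Proposition~\ref{hold} and Lemma~\ref{telescope}, there is a homomorphism $\varphi:G\to P$ with $\varphi(y_t)=x_t$ and $\varphi(y(w))=p(w)$. We prove that $\varphi$ is an isomorphism by constructing an action of $B$ on $G\times W$.

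A \emph{rank two set} is the set $R$ of all reflections whose roots lie in a given plane spanned by roots. An inversion set corresponds to the set of positive roots in an open half-space. It therefore meets $R$ in an initial or final segment for the angular order of the positive roots in the plane. Applying this to the sets $\{t_1,\ldots,t_k\}$, we see that $<$ restricts on $R$ to the angular order or its reverse. Consequently:
\begin{equation}\label{segment}
\text{for every $w\in W$, the set $I(w)\cap R$ is an initial or final segment of $(R,<)$.}
\end{equation}

Let $K=\{s,s'\}$ consist of two simple generators, and let $m$ be the order of $ss'$. Each coset of the form $vW_K$ is an interval $[v,\hat v]$ in the weak order whose Hasse diagram is a $2m$-gon. We call it a \emph{polygon}. Two of its vertices $u$ and $u'$ are \emph{opposite} if $u'=u\,(w_0)_K$. The set $R=v(T\cap W_K)v^{-1}$ is a rank two set, and $I(\hat v)$ is the disjoint union of $I(v)$ and $R$. For opposite vertices $u$ and $u'$, the sets $I(u)-I(v)$ and $I(u')-I(v)$ partition $R$.

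\begin{lemma}\label{free}
Let $D$, $Y$ and $Z$ be disjoint subsets of $T$, and suppose that every element of $Y$ precedes every element of $Z$. Then, in the free group on the $y_t$,
\[
y(D\cup Z)\,y(D)^{-1}\,y(D\cup Y)=y(D\cup Y\cup Z).
\]
\end{lemma}

\begin{proof}
Partition $D$ into $D_1$ and $D_2$ so that every element of $D_1\cup Y$ precedes every element of $D_2\cup Z$. The left side is
\[
y(D_2\cup Z)\,y(D_1)\cdot y(D_1)^{-1}\,y(D_2)^{-1}\cdot y(D_2)\,y(D_1\cup Y).
\]
This equals $y(D_2\cup Z)\,y(D_1\cup Y)$, which is the right side.
\end{proof}

\begin{lemma}\label{polygon}
If $u$ and $u'$ are opposite vertices of a polygon $[v,\hat v]$, then
\[
y(u)\,y(v)^{-1}\,y(u')=y(\hat v)\qquad\text{in }G.
\]
\end{lemma}

\begin{proof}
By~\eqref{segment}, the sets $I(u)-I(v)$ and $I(u')-I(v)$ are, in some order, an initial segment $Y$ of $R$ and the complementary final segment $Z$. If $I(u)-I(v)=Z$, then the assertion is Lemma~\ref{free} with $D=I(v)$.

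Otherwise, let $D=T-I(\hat v)$ and $\Omega=y(T)$. The complements of $I(u)$, $I(v)$ and $I(u')$ are $D\cup Z$, $D\cup Y\cup Z$ and $D\cup Y$ respectively. By~\eqref{G rel}, every $w$ satisfies $y(w)=\Omega\,y(T-I(w))^{-1}$. Hence
\[
y(u)\,y(v)^{-1}\,y(u')=\Omega\;y(D\cup Z)^{-1}\,y(D\cup Y\cup Z)\,y(D\cup Y)^{-1}.
\]
By Lemma~\ref{free}, the right side is $\Omega\,y(D)^{-1}$, which is $y(\hat v)$.
\end{proof}

\begin{proposition}\label{action}
There is a right action of $B$ on $G\times W$ given by
\[
(g,w)\cdot\bs=
\begin{cases}
(g,\,ws)&\text{if }w\lessdot ws,\\
(g\,y(w)\,y(ws)^{-1},\,ws)&\text{if }ws\lessdot w.
\end{cases}
\]
It commutes with left multiplication by $G$.
\end{proposition}

\begin{proof}
Each $\bs$ acts by a bijection that commutes with left multiplication by $G$, so we need only check the braid relations. Start at $(g,u)$. The two sides of the braid relation for $s$ and $s'$ move $u$ to the opposite vertex $u'$ of the polygon $uW_{\{s,s'\}}=[v,\hat v]$, going around the polygon in the two possible directions. Upward steps leave the first coordinate unchanged. A sequence of downward steps from $w$ to $w'$ multiplies it on the right by $y(w)y(w')^{-1}$.

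If $u$ is $v$ or $\hat v$, then both paths go up or both go down, and they have the same effect. Otherwise, one path goes down to $v$ and then up to $u'$, contributing $y(u)y(v)^{-1}$. The other goes up to $\hat v$ and then down to $u'$, contributing $y(\hat v)y(u')^{-1}$. These elements are equal by Lemma~\ref{polygon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
In view of Proposition~\ref{hold} and Corollary~\ref{sorting}, it remains to show that $\varphi$ is an isomorphism. Define $\Phi:G\times W\to B$ by $\Phi(g,w)=\varphi(g)[w]$.

We first check that $\Phi$ is equivariant, where $B$ acts on itself by right multiplication. If $w\lessdot ws$, then $[w]\bs=[ws]$. If $ws\lessdot w$, then $p(w)=[ws]\,\bs^2\,[(ws)^{-1}]$, and so
\[
[w]\bs=[ws]\bs^2=p(w)\,p(ws)^{-1}\,[ws].
\]
These two identities match the two cases in Proposition~\ref{action}.

Next we check that the action on $G\times W$ is transitive. Let $O$ be the orbit of $(1,1)$. We have
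\[
(1,1)\cdot[w]=(1,w)\qquad\text{and}\qquad(1,w)\cdot[w^{-1}]=(y(w),1).
\]
Left multiplication by $G$ permutes the orbits, and the second identity shows that each $y(w)$ stabilizes $O$. The elements $y(w)$ generate $G$, because $y_{t_k}=y(a_1\cdots a_k)\,y(a_1\cdots a_{k-1})^{-1}$. So $G$ stabilizes $O$. Since $O$ contains every $(1,w)$, it is all of $G\times W$.

Thus every element of $G\times W$ has the form $(1,1)\cdot b$ with $b\in B$, and $\Phi$ sends this element to $b$. Therefore $\Phi$ is a bijection. It maps $G\times\{w\}$ into the coset $P[w]$, so it maps $G\times\{1\}$ bijectively onto $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{split} to the $c$-sorting word for $w_0$. Each side of each relation contains every generator exactly once. Hence there is a homomorphism $P\to\mathbb{Z}^T$ sending the $\bt_c^2$ to the standard basis vectors, and it sends $\Delta^2$ to their sum. It follows that every word for $\Delta^2$ contains every generator. The reduced words are those that contain each generator exactly once.

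In particular, each relation of Theorem~\ref{split} equates two reduced words for the full twist. These relations already present $P$. The other relations between reduced words hold in $P$, so adjoining them does not change the group.
\end{proof}

\section{Twist orders and shelling orders}\label{shell sec}

In this section we find a necessary condition on twist orders and prove Theorem~\ref{shell}(i). From now on, $t_1<\cdots<t_N$ is the order given by the $c$-sorting word for $w_0$. We call it the \emph{sorting order}. It is a twist order by Theorem~\ref{split}.

\begin{proposition}\label{rank two}
The restriction of a twist order to a rank two set $R$ is a cyclic rotation of the restriction of the sorting order to $R$.
\end{proposition}

\begin{proof}
Write $R=\{r_1<\cdots<r_m\}$. Let $F$ be the free group on $f_1,\ldots,f_{m-1}$, and put $f_m=(f_{m-1}\cdots f_1)^{-1}$. Send $x_{r_i}$ to $f_i$, and send $x_t$ to $1$ for $t\notin R$. By~\eqref{segment}, each side of each relation in Theorem~\ref{split} is sent to a cyclic rotation of $f_m\cdots f_1$, and hence to $1$. We obtain a homomorphism $P\to F$ that kills $\Delta^2$.

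A twist order therefore gives an arrangement of $f_1,\ldots,f_m$ with product $1$. Rotate this arrangement so that $f_m$ is leftmost. The remaining factors form a positive word that equals $f_{m-1}\cdots f_1$ in $F$, so they form exactly that word.
\end{proof}

Let $l_T(w)$ be the length of a reduced $T$-word for $w$. The \emph{absolute order} is defined by $u\le_T v$ if $l_T(u)+l_T(u^{-1}v)=l_T(v)$. The \emph{noncrossing partition lattice} is the interval $[1,c]$ in this order. Label each cover from $u$ to $ut$ by the reflection $t$. A total order $\prec$ on $T$ is a \emph{shelling order} if every subinterval has exactly one maximal chain with increasing labels, and this chain is lexicographically first.

Let $T_u=\{t\in T:t\le_T u\}$. This is the set of letters that occur in reduced $T$-words for $u$. For $u\le_T c$, let $n_\prec(u)$ be the number of $\prec$-increasing reduced $T$-words for $u$.

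\begin{lemma}\label{count}
The order $\prec$ is a shelling order if and only if $n_\prec(u)=1$ for all $u\le_T c$.
\end{lemma}

\begin{proof}
The label sequences of the maximal chains of $[u,v]$ are the reduced $T$-words for $u^{-1}v$, and $u^{-1}v\le_T c$. So it suffices to observe that the lexicographically first reduced $T$-word for any $u$ is increasing. That word consists of the letter $t=\min T_u$ followed by the first word for $tu$. Since $T_{tu}\subseteq T_u-\{t\}$, the observation follows by induction.
\end{proof}

\begin{lemma}\label{change}
For a given $W$, each part of Theorem~\ref{shell} holds for all Coxeter elements if it holds for one.
\end{lemma}

\begin{proof}
Let $s$ be initial in $c$. Conjugation by $s$ carries $[1,c]$ to $[1,scs]$, so it carries the shelling orders for $c$ to those for $scs$. It does the same for twist orders, by Lemma~\ref{dual rec}(i) and the centrality of $\Delta^2$. Any two Coxeter elements are related by a sequence of such conjugations, because the Coxeter diagram is a forest (see~\cite[Section~3.16]{Humphreys}).
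\end{proof}

Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathbb{Z}[z]$, with standard basis $\{H_w\}$ and quadratic relations $H_s^2=zH_s+1$. We map $B$ to $\mathcal H$ by $\bs\mapsto H_s$. For $h\in\mathcal H$, let $\tau(h)$ be the coefficient of $H_1$ in $h$.

\begin{lemma}\label{divisible}
If $g\in B$ has image $w\in W$, then the coefficient of $H_v$ in $g$ is divisible by $z^{l_T(v^{-1}w)}$.
\end{lemma}

\begin{proof}
The statement is clear for $g=1$. Suppose that it holds for $g$, and write $g=\sum_v g_vH_v$. The coefficient of $H_v$ in $g\bs^{\pm1}$ is $g_{vs}+\epsilon zg_v$ for some $\epsilon\in\{0,1,-1\}$. Both terms are divisible by $z^{l_T(v^{-1}ws)}$, because $l_T(sv^{-1}w)=l_T(v^{-1}ws)\le l_T(v^{-1}w)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shell}(i)]
We show that the function $n_\prec$ is the same for all twist orders. For $u\le_T c$, all reduced $T$-words for $u$ have the same lift $\bu$ to a product of $c$-dual braids, since they can be completed to words for $c$ by a common suffix.

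Each $\bt_c$ is conjugate to an Artin generator, so $\bt_c^{-2}=(1+z^2)-z\bt_c$ in $\mathcal H$. For a twist order $r_1\prec\cdots\prec r_N$, it follows that
\[
\Delta^{-2}=(\bR_1)_c^{-2}\cdots(\bR_N)_c^{-2}=\sum_{i_1<\cdots<i_k}(-z)^k(1+z^2)^{N-k}\,(\bR_{i_1})_c\cdots(\bR_{i_k})_c.
\]
Multiply on the right by $\bu^{-1}$ and apply $\tau$. By Lemma~\ref{divisible}, the term with $r_{i_1}\cdots r_{i_k}=v$ is divisible by $z^{k+l_T(vu^{-1})}$. This exponent is at least $l_T(u)$, with equality exactly when $k=l_T(v)$ and $v\le_T u$. Hence the coefficient of $z^{l_T(u)}$ in $\tau(\Delta^{-2}\bu^{-1})$ is
\[
\sum_{v\le_T u}\kappa(v,u)\,n_\prec(v),
\]
where $\kappa(v,u)$ is $(-1)^{l_T(v)}$ times the coefficient of $z^{l_T(u)-l_T(v)}$ in $\tau(\bv\bu^{-1})$. Neither $\tau(\Delta^{-2}\bu^{-1})$ nor $\kappa$ depends on $\prec$, and $\kappa(u,u)=\pm1$. By induction on $l_T(u)$, the number $n_\prec(u)$ does not depend on $\prec$.

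By Lemma~\ref{change}, we may take $c$ to be bipartite. The first $N$ letters of $c^\infty$ then form a reduced word for $w_0$, and the sorting order is Steinberg's ordering of the reflections. Athanasiadis, Brady and Watt~\cite[Sections~3 and~4]{ABW} proved that this ordering is a shelling order. By Lemma~\ref{count}, every twist order is a shelling order.
\end{proof}

\section{Shelling orders that are not twist orders}\label{counter sec}

In this section we prove Theorem~\ref{shell}(ii). We construct shelling orders that violate Proposition~\ref{rank two} in types $B_3$, $H_3$ and $D_4$, and then extend them to larger groups.

Let $\Mov(u)$ be the image of $u-1$ in the reflection representation. It is spanned by the roots of the letters in any reduced $T$-word for $u$. For $u,v\le_T c$, we have $u\le_T v$ if and only if $\Mov(u)\subseteq\Mov(v)$ (see~\cite{BW,Bessis}). In particular, if $u\le_T c$ is a Coxeter element of $W_J$, then $T_u=T\cap W_J$.

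Write $t'\to t$ if $t'\in T_{tc}$, or equivalently if $t\ne t'$ and $tt'\le_T c$. If $t'\to t$ and both reflections lie in $T_u$, where $u\le_T c$, then $tt'\le_T u$ by the previous paragraph. Thus $t'\in T_{tu}$.

\begin{lemma}\label{criterion}
Suppose that for every $u\le_T c$ with $l_T(u)\ge2$, we have $t'\to t$ whenever $t'$ is the cyclic predecessor of $t$ in $(T_u,\prec)$. Then $\prec$ is a shelling order.
\end{lemma}

\begin{proof}
We show by induction on $l_T(u)$ that the only increasing reduced $T$-word for $u$ is the lexicographically first one. Let $l_T(u)\ge2$, and let $t$ be the first letter of an increasing word. By induction, the rest of the word is the first word for $tu$, which begins with $\min T_{tu}$. So $t$ precedes every element of $T_{tu}$. If $t$ were not the minimum of $T_u$, then its predecessor in $T_u$ would lie in $T_{tu}$, a contradiction. Now apply Lemma~\ref{count}.
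\end{proof}

Let $W$ be of type $B_3$, $H_3$ or $D_4$, with Coxeter number $h=6$, $10$ or $6$ respectively. Let $b$ be the central node of the diagram, and call the other nodes \emph{outer}. In types $B_3$ and $H_3$ the outer nodes are $a$ and $d$, where $bd$ has order $3$. In type $D_4$ they are $a$, $a'$ and $d$. Let $q$ be the product of the outer nodes, and take $c=bq$. Then $c^{h/2}=w_0$ is central. For $j\in\mathbb{Z}$ and each outer node $e$, define
\[
b_{2j}=c^jbc^{-j}\qquad\text{and}\qquad e_{2j+1}=c^j(beb)c^{-j},
\]
with subscripts read modulo $h$. Note that $e_{-1}=e$. The sorting order lists these reflections by increasing subscript, from $0$ to $h-1$. Define a second order $\prec$ by the following lists:
\[
\begin{array}{ll}
B_3:& b_0,a_1,d_3,\ \ b_4,a_5,d_1,\ \ b_2,a_3,d_5;\\[2pt]
H_3:& b_0,a_1,d_3,\ \ b_4,a_5,d_7,\ \ b_8,a_9,d_1,\ \ b_2,a_3,d_5,\ \ b_6,a_7,d_9;\\[2pt]
D_4:& b_0,a_1,a'_1,d_3,\ \ b_4,a_5,a'_5,d_1,\ \ b_2,a_3,a'_3,d_5.
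\end{array}
\]

\begin{proposition}\label{small}
In each of the three types, $\prec$ is a shelling order. The reflections $b_0$, $b_2$, $b_4$ lie in a common rank two set, on which $\prec$ is not a cyclic rotation of the sorting order.
\end{proposition}

\begin{proof}
Let $\alpha$ be the simple root of $b$. The plane spanned by $\alpha$ and $q\alpha$ is stable under $b$ and $q$, and hence under $c$. So it contains the roots of all the $b_k$. The sorting order has $b_0<b_2<b_4$, while $b_0\prec b_4\prec b_2$. This proves the second assertion.

For the first assertion we verify the hypothesis of Lemma~\ref{criterion}. Conjugation by $c$ adds $2$ to all subscripts, and it preserves both $[1,c]$ and the relation $\to$. Conjugation by $c^2$ rotates $\prec$ by one block. Since $h/2$ is odd, conjugation by $c$ also rotates $\prec$. It is therefore enough to check one $u$ in each orbit under conjugation by $c$.

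The coatoms of $[1,c]$ are the elements $tc$ with $t\in T$. We have $b_0c=q$. For an outer node $e$, the element $e_1c=b\,(eq)$ is a Coxeter element of $W_{\br{e}}$. Hence $T_{b_0c}$ consists of the outer nodes, and $T_{e_1c}=T\cap W_{\br{e}}$. The hypothesis holds for $u=q$, and for any $u\le_T c$ such that $T_u$ consists of two commuting reflections.

\smallskip
\emph{Types $B_3$ and $H_3$.} The relation $bdb=dbd$ gives $d_3=babab$ and $d_{-3}=aba$. These two reflections coincide in type $B_3$. Thus
\[
T_{a_1c}=\{b_0,\,d_1,\,d_{-1}\}\qquad\text{and}\qquad T_{d_1c}=\{b_0,\,a_1,\,d_3,\,d_{-3},\,a_{-1}\}.
\]
Each set is displayed in the order $b,\,beb,\,bebeb,\ldots,e$, with $e=d$ or $e=a$. In that order, each reflection times its cyclic predecessor equals $be$. The order $\prec$ restricts to the displayed orders, so the hypothesis holds for the coatoms. For $u=c$, it suffices to check $b_0\to a_1\to d_3\to b_4$. After shifting subscripts, these three arrows say that $b_0\in T_{a_1c}$, that $a_{-1}\in T_{d_1c}$, and that $d_{-1}\in T_{b_0c}$.

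\smallskip
\emph{Type $D_4$.} Let $e,f,g$ be the outer nodes in any order. Then $e_3=b\,fg\,b\,fg\,b$ is the reflection in the highest root of $W_{\br{e}}$, so
\[
T_{e_1c}=\{b_0,\,f_1,\,g_1,\,e_3,\,f_5,\,g_5\}.
\]
Together with the description of $T_{b_0c}$, this gives the following arrows for all odd $k$:
\[
b_{k-1}\to e_k\to b_{k+1},\qquad e_k\to f_k,\qquad e_k\to f_{k+2},\qquad e_k\to e_{k+4}.
\]
For $u=c$, we have $b_0\to a_1\to a'_1\to d_3\to b_4$. For $u=a_1c$, $a'_1c$ and $d_1c$, the restrictions of $\prec$ are respectively
\[
b_0,a'_1,a'_5,d_1,a_3,d_5;\qquad b_0,a_1,a_5,d_1,a'_3,d_5;\qquad b_0,a_1,a'_1,d_3,a_5,a'_5.
\]
Each of these lists is a cycle of arrows. Finally, an element $u$ of rank two lies below a coatom. If $T_u$ is not a commuting pair, then up to a shift of subscripts it is $\{b_0,f_1,f_5\}$ or $\{f_1,e_3,g_5\}$. We have
\[
b_0\to f_1\to f_5\to b_0\qquad\text{and}\qquad f_1\to e_3\to g_5\to f_1,
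\]
and for every choice of $e,f,g$ the order $\prec$ induces these cyclic orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shell}(ii)]
By the classification of finite Coxeter groups, $W$ has a standard parabolic subgroup $W_J$ of type $B_3$, $H_3$ or $D_4$. Let $c'$ be the Coxeter element of $W_J$ used in Proposition~\ref{small}, and put $T'=T\cap W_J$. By Lemma~\ref{change}, we may assume that some reduced word for $c$ begins with a reduced word for $c'$.

Define two orders $\prec_1$ and $\prec_2$ on $T$. Both list $T'$ first, and both then list $T-T'$ in the sorting order for $c$. On $T'$, let $\prec_1$ be the sorting order for $c'$, and let $\prec_2$ be the order of Proposition~\ref{small}.

The set $T'$ is the inversion set of $(w_0)_J$, and $T-T'$ is the inversion set of $(w_0)_Jw_0$. Proposition~\ref{hold} and Lemma~\ref{telescope} give
\[
\Delta^2=x(T-T')\,x(T')=x(T-T')\,[(w_0)_J]^2.
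\]
By Theorem~\ref{split} for $W_J$ and Lemma~\ref{dual rec}(ii), the factor $[(w_0)_J]^2$ is the product of the $\bt_c^2$ with $t\in T'$, in decreasing order for $\prec_1$. So $\prec_1$ is a twist order, and by part (i) it is a shelling order. The orders $\prec_1$ and $\prec_2$ induce different cyclic orders on a rank two set. By Proposition~\ref{rank two}, $\prec_2$ is not a twist order.

It remains to show that $\prec_2$ is a shelling order. Let $u\le_T c$. For either order, an increasing reduced $T$-word for $u$ consists of an increasing word in $T'$ for some $v\le_T u$, followed by an increasing word in $T-T'$ for $v^{-1}u$. Here $\Mov(v)\subseteq\Mov(c')$, so $v\le_T c'$. Both orders restrict to shelling orders for $c'$, so each $v\le_T c'$ has exactly one increasing reduced word for each of them. The two orders agree on $T-T'$. Therefore $n_{\prec_2}(u)=n_{\prec_1}(u)=1$, and Lemma~\ref{count} completes the proof.
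\end{proof}

\begin{remark}
The noncrossing partition lattice directly constrains only the rank two sets of the form $T_u$ with $u\le_T c$, while Proposition~\ref{rank two} constrains all of them. We do not know whether the condition in Proposition~\ref{rank two} characterizes twist orders. In type $A$, every rank two set with three elements has the form $T_u$, so a positive answer would show that twist orders and shelling orders coincide in that type.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin}
E.~Artin, \emph{Theory of braids}, Ann. of Math. (2) \textbf{48} (1947), 101--126.

\bibitem{ABW}
C.~A.~Athanasiadis, T.~Brady and C.~Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. \textbf{135} (2007), 939--949.

\bibitem{Bessis}
D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 647--683.

\bibitem{BB}
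A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics \textbf{231}, Springer, 2005.

\bibitem{BW}
T.~Brady and C.~Watt, \emph{A partial order on the orthogonal group}, Comm. Algebra \textbf{30} (2002), 3749--3754.

\bibitem{Cohen}
D.~C.~Cohen, \emph{Monodromy of fiber-type arrangements and orbit configuration spaces}, Forum Math. \textbf{13} (2001), 505--530.

\bibitem{DSW}
C.~Defant, M.~Sherman-Bennett and N.~Williams, \emph{Permutahedron triangulations via total linear stability and the dual braid group}, arXiv:2509.11497.

\bibitem{pop}
C.~Defant and N.~Williams, \emph{Pop, Crackle, Snap (and Pow): some facets of shards}, preprint, 2022.

\bibitem{DW}
C.~Defant and N.~Williams, \emph{Noncrossing combinatorics, the full twist, and decategorification of knot invariants}, arXiv:2608.06225.

\bibitem{DigneGobet}
F.~Digne and T.~Gobet, \emph{Dual braid monoids, Mikado braids and positivity in Hecke algebras}, Math. Z. \textbf{285} (2017), 215--238.

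\bibitem{DigneGomi}
F.~Digne and Y.~Gomi, \emph{Presentation of pure braid groups}, J. Knot Theory Ramifications \textbf{10} (2001), 609--623.

\bibitem{Humphreys}
J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{MM}
D.~Margalit and J.~McCammond, \emph{Geometric presentations for the pure braid group}, J. Knot Theory Ramifications \textbf{18} (2009), 1--20.

\bibitem{sortable}
N.~Reading, \emph{Clusters, Coxeter-sortable elements and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5931--5958.

\bibitem{camb}
N.~Reading, \emph{Sortable elements and Cambrian lattices}, Algebra Universalis \textbf{56} (2007), 411--437.

\bibitem{Salvetti}
M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\mathbb{C}^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem{Yoshinaga}
M.~Yoshinaga, \emph{Minimal stratifications for line arrangements and positive homogeneous presentations for fundamental groups}, in: Configuration spaces, CRM Series \textbf{14}, Ed. Norm., Pisa, 2012, 503--533.

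\end{thebibliography}

\end{document}
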